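\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Pn}{\mathsf{P}_n}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Non-uniqueness of vanishing-viscosity solutions in a cross-diffusion system with independent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

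\begin{document}
\maketitle

\begin{abstract}
Two populations on the line are driven by a porous-medium pressure of their total density and by two different potentials. Weak solutions of this system are known to be non-unique, but the known examples rely on a segregated interface that viscosity destroys. We prove that vanishing viscosity does not restore uniqueness. For every exponent $\alpha>1$ we construct $C^\infty$ potentials and a continuous, compactly supported, segregated initial datum from which two different vanishing-viscosity solutions start. Hence no admissibility condition inherited from the viscous approximation makes the Cauchy problem well posed. We first show that the drifts can be programmed so that a small mass controls an arbitrarily larger one in a bounded time, and then chain infinitely many such amplifiers near a point of vacuum.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35K55, 35K65, 35A02, 35B25.\\
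\textit{Keywords and phrases.} cross-diffusion, vanishing viscosity, non-uniqueness, selection principle, porous medium equation, vacuum.

\section{Introduction}

Let $\rho(t,x)$ and $\mu(t,x)$ be the densities of two populations on $\R$, for $t\in[0,T]$. Both respond to the pressure of the total density $S=\rho+\mu$, and each has its own potential:
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_t\rho-\partial_x(\rho\,\partial_xf'(S))-\partial_x(\rho\,\partial_xV)&=0,\\
\partial_t\mu-\partial_x(\mu\,\partial_xf'(S))-\partial_x(\mu\,\partial_xW)&=0.
\end{aligned}
\end{equation}
Throughout, $f'(s)=\frac{\alpha}{\alpha-1}s^{\alpha-1}$ with $\alpha>1$.

Elbar and Parker \cite{EP}, and independently Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY}, showed that \eqref{eq:system} can have several weak solutions with the same datum. When the drifts push two segregated phases together, one solution keeps the interface and another mixes. The viscous approximation
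\begin{equation}\label{eq:viscous}
\begin{aligned}
\partial_t\rho-\partial_x(\rho\,\partial_xf'(S))-\partial_x(\rho\,\partial_xV)&=\eps\,\partial_{xx}\rho,\\
\partial_t\mu-\partial_x(\mu\,\partial_xf'(S))-\partial_x(\mu\,\partial_xW)&=\eps\,\partial_{xx}\mu
\end{aligned}
\end{equation}
tells the two apart, since its limits mix.

This leaves the question on which well-posedness depends: \emph{is the vanishing-viscosity solution unique?} If it were, the known examples would only show that an entropy condition is missing, as for scalar conservation laws. We prove that it is not, for every $\alpha>1$, even with smooth potentials.

\subsection{Main ideas}

The construction has three ingredients.
\begin{itemize}
\item \textit{The drifts act as a control.} Take $W=-x$ and $V'-W'=-\kappa$. In the frame moving at unit speed, a small cloud of particles feels a relative drift close to $\kappa(t)$. While $\kappa=0$, the total density solves the porous medium equation and the order of the particles is frozen. During a short, strong pulse of $\kappa$, the density $\rho$ is translated almost rigidly across $\mu$. This last fact uses the entropy dissipation inherited from \eqref{eq:viscous}. Since $\alpha>1$, light clouds spread very slowly, so a pulse that is strong for them can be tiny in every $C^q$ norm.
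\item \textit{An amplifier.} Let a reservoir of one species expand, and cut off whatever has passed a fixed point. Repeating this drains a definite mass. If a plug of the other species is first placed at the edge of the reservoir, then only the plug passes the point and nothing is drained. The plug is not used up, so it can control a mass larger than its own. This is a NOT gate with gain two, and any number of gates fit into a given time interval.
\item \textit{A chain with no beginning.} The $n$-th amplifier runs during $[2^{-n},2^{-n+1}]$ and feeds the next, much heavier, one. If the initial datum is truncated after the $k$-th amplifier, the outcome depends on the parity of $k$. Even and odd truncations therefore lead to different solutions with the same datum.
\end{itemize}

\subsection{Related works}

\emph{Existence:} Without drifts, \eqref{eq:system} goes back to \cite{BT,GP}, and the preservation of segregation to \cite{BGHP}. With different drifts, segregated solutions were constructed in \cite{KM,SS}. Solutions that may mix were obtained for logarithmic and fast-diffusion pressures in \cite{MP1,ES,MP2}. Skrzeczkowski \cite{Sk} proved, for every $\alpha>0$, that \eqref{eq:viscous} converges along a subsequence to a weak solution. Our appendix is a version of his compensated compactness argument.

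\medskip
\emph{Non-uniqueness:} The closest works are \cite{EP,CJSY}. Both use the entropy of mixing to show that viscous limits do not stay segregated. By gluing in time, \cite{CJSY} also obtains infinitely many mixing weak solutions, and asks for a condition that selects one solution. Neither paper produces two viscous limits, and we know of no earlier such example for \eqref{eq:system}.

\medskip
\emph{Failure of selection in other equations:} Vanishing diffusion does not select a solution of the linear transport equation with a rough velocity field \cite{CCS,AV,HT}. For the forced two-dimensional Euler equations, different limits arise from viscous data that converge to the same datum \cite{ACM}. Building gates out of a PDE is an idea of Tao \cite{Tao}. A cascade whose outcome depends on a parity appears in \cite{HT} and in the work of Coiculescu and Palasek \cite{CP}; see also the outward cascade of \cite{HQSZ}. We borrow these two general ideas. The gate is specific to \eqref{eq:system}, and here the coefficients are smooth and independent of time.

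\subsection{Notations and definitions}

Set $\beta=\frac{\alpha-1}{\alpha+1}$ and $\gamma=\frac1{\alpha-1}$. A \emph{density} is a non-negative bounded function with compact support. We write $F_\sigma(x)=\int_{-\infty}^x\sigma$, and for pairs $U=(\rho,\mu)$ we use the distance
\[
\|U-\tilde U\|=\max\big\{\|F_\rho-F_{\tilde\rho}\|_{L^\infty},\ \|F_\mu-F_{\tilde\mu}\|_{L^\infty}\big\}.
\]
Unless otherwise stated, $c,C>0$ depend only on $\alpha$.

\begin{definition}[Weak solution]\label{def:weak}
A pair of non-negative functions $\rho,\mu\in L^\infty(0,T;L^1\cap L^\infty(\R))$, weakly continuous in time, is a weak solution if $|x|S\in L^\infty(0,T;L^1)$, $\partial_xS^{\alpha/2}\in L^2((0,T)\times\R)$, and \eqref{eq:system} holds in distributions. Here $\rho\,\partial_xf'(S)$ means $\frac\rho S\partial_xS^\alpha$, which is zero where $S=0$, and likewise for $\mu$.
\end{definition}

\begin{definition}[Vanishing-viscosity solution]\label{def:vv}
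A weak solution $U$ is a vanishing-viscosity solution if there are $\eps_k\to0$ and smooth positive solutions $U_k$ of \eqref{eq:viscous} with $\eps=\eps_k$, decaying at infinity, such that
\begin{enumerate}[label=(\roman*)]
\item $U_k(0)\to U(0)$ in $L^\infty(\R)$ and in $L^1((1+|x|)\diff x)$;
\item $U_k(t)\rightharpoonup U(t)$ weakly in $L^1(\R)$ for every $t\in[0,T]$.
\end{enumerate}
\end{definition}

This is the definition of \cite{EP}, with stronger convergence requirements and without their auxiliary condition (VV3), which they themselves modify when $\alpha>1$. In the unknowns $(\rho,S)$, system \eqref{eq:viscous} is uniformly parabolic and triangular. As in \cite{EP,Sk}, we use the standard fact that it has a global solution, smooth and positive for smooth, positive, exponentially decaying data.

\subsection{Main results}

\begin{thm}[Two vanishing-viscosity solutions]\label{thm:main}
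Let $\alpha>1$ and $T>0$. There exist
\begin{itemize}
\item potentials $V,W\in C^\infty(\R)$ with $W(x)=-x$ and $V'-W'\in C_c^\infty(\R)$,
\item continuous densities $\rho_0$, supported in $(-\infty,0]$, and $\mu_0$, supported in $[0,\infty)$, with Lipschitz pressure $f'(\rho_0+\mu_0)$,
\end{itemize}
such that \eqref{eq:system} has two vanishing-viscosity solutions with datum $(\rho_0,\mu_0)$. They differ at time $2^{-n}$ for every large $n$. For any given $q$, the norm $\|V'-W'\|_{C^q}$ can be taken arbitrarily small.
\end{thm}

\begin{corollary}[No selection by viscosity]\label{cor:main}
For these potentials the following hold.
\begin{enumerate}[label=(\alph*)]
\item No condition that is satisfied by all vanishing-viscosity solutions implies uniqueness.
\item No choice of one vanishing-viscosity solution per datum is continuous. More precisely, there are continuous data $U_0^k$, supported in a fixed interval and converging uniformly, such that for any vanishing-viscosity solutions $U^k$ with these data, $U^k(2^{-n})$ has no weak limit as $k\to\infty$ when $n$ is large.
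\end{enumerate}
\end{corollary}

\begin{remark}
The datum has infinitely many components, accumulating at a point of vacuum, and $V'-W'$ changes sign infinitely often. The construction says nothing about analytic potentials, such as the linear ones of \cite{CJSY}, about data bounded away from zero, or about $\alpha\le1$. As in \cite{EP}, the viscous data converge to $(\rho_0,\mu_0)$ without being equal to it. We do not decide whether the limit $\eps\to0$ exists when they are kept exactly fixed.
\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:motions} describes the two motions that the drifts can produce. Section~\ref{sec:amplifier} builds the amplifier from them. Section~\ref{sec:cascade} constructs the potentials and the datum and proves the main results. The appendix treats the compactness of viscous solutions.

\section{Two elementary motions}\label{sec:motions}

Let $\kappa\in C_c^\infty(\R)$, $W=-x$ and $V=-x-\int_0^x\kappa$. From now on we work in the frame moving at unit speed, where \eqref{eq:system} becomes
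\begin{equation}\label{eq:frame}
\partial_t\rho+\partial_x(v\rho)=\partial_x\Big(\frac\rho S\partial_xS^\alpha\Big),\qquad
\partial_t\mu=\partial_x\Big(\frac\mu S\partial_xS^\alpha\Big),
\end{equation}
with $v(t,x)=\kappa(t+x)$. We need only one property of viscous limits.

\begin{definition}[Dissipative solution]
A weak solution of \eqref{eq:frame} is dissipative if there are $H,Q\in L^1_{\rm loc}$ with $S\log S-S\log2\le H\le S\log S$ and $Q=0$ on $\{S=0\}$, such that
\begin{equation}\label{eq:entropy}
\partial_tH+\partial_xQ+\frac4\alpha|\partial_xS^{\alpha/2}|^2\le-\rho\,\partial_xv\qquad\text{in distributions.}
\end{equation}
\end{definition}

\begin{proposition}[Compactness]\label{prop:compact}
Let $\eps_k\to0$, and let $U_k$ be viscous solutions whose data converge as in Definition~\ref{def:vv}(i). Along a subsequence, $\sup_{t\le T}\|U_k(t)-U(t)\|\to0$, where $U$ is a dissipative vanishing-viscosity solution with the limiting datum.
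\end{proposition}

The proof is in Appendix~\ref{app:compact}. In particular, every vanishing-viscosity solution is dissipative. Two further remarks will be used.
\begin{itemize}
\item If a dissipative solution vanishes near the endpoints of an interval during some time, then its restriction to that interval is a dissipative solution during that time.
\item Measuring mass, time and length in units $m$, $t_0$ and $m^\beta t_0^{1/(\alpha+1)}$ preserves the form of \eqref{eq:frame}, with a rescaled $v$. It also preserves dissipativity, after adding to $(H,Q)$ a multiple of $S$ and its flux.
\end{itemize}

\subsection{Comparison}

We recall some facts about the porous medium equation $\partial_tS=\partial_{xx}S^\alpha$ (PME) from \cite{Vaz}. Each density launches a solution with the regularity of Definition~\ref{def:weak}. Its maximum does not increase, and if its mass is at most $m$ then
\begin{equation}\label{eq:smoothing}
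\|S(t)\|_{L^\infty}\le Cm^{\frac2{\alpha+1}}t^{-\frac1{\alpha+1}}.
\end{equation}
The Barenblatt solution, issued from $m\delta_0$, is
\[
B_m(t,x)=\frac{c\,m}{r_m(t)}\Big(1-\frac{x^2}{r_m(t)^2}\Big)_+^{\gamma},\qquad r_m(t)=Cm^\beta t^{\frac1{\alpha+1}}.
\]
It is pointwise non-decreasing in $m$. For $\ell\le r_m(t)$, its mass within distance $\ell$ of an edge is comparable to $m(\ell/r_m(t))^{1+\gamma}$.

The next lemma is the classical shifting comparison, with a bounded drift added.

\begin{lemma}\label{lem:comparison}
Let $S$ have the regularity of Definition~\ref{def:weak} and solve $\partial_tS+\partial_x(eS)=\partial_{xx}S^\alpha$, where $|e|\le\lambda(t)$ on $\{S>0\}$ and $\lambda$ is bounded. Put $K(t)=\int_0^t\lambda$. Let $\bar S$ be a PME solution issued from a density, or a sum of translates in space and time of Barenblatt solutions whose supports do not overlap up to time $t$. For any constant $A$,
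\begin{align*}
F_{S(0)}\le F_{\bar S(0)}+A&\ \Longrightarrow\ F_{S(t)}(x)\le F_{\bar S(t)}(x+K(t))+A,\\
F_{S(0)}\ge F_{\bar S(0)}-A&\ \Longrightarrow\ F_{S(t)}(x)\ge F_{\bar S(t)}(x-K(t))-A.
\end{align*}
If $S$ has mass at most $m$ and $\ell=r_m(t)+K(t)$, then
\begin{equation}\label{eq:displace}
F_{S(t)}(x-\ell)\le F_{S(0)}(x)\le F_{S(t)}(x+\ell)\qquad\text{for all }x.
\end{equation}
\end{lemma}

When \eqref{eq:displace} holds, we say that $S$ is \emph{displaced by at most $\ell$}. Its support then grows by at most $\ell$.

\begin{proof}
Let $N=F_S$ and $\bar N=F_{\bar S(t)}(x+K(t))+A$. Then $\partial_tN\le\partial_x(\partial_xN)^\alpha+\lambda\,\partial_xN$, and $\bar N$ satisfies this with equality. The function $z=(N-\bar N)_+$ is integrable because first moments are finite, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int z^2\le-\int_{\{z>0\}}\big((\partial_xN)^\alpha-(\partial_x\bar N)^\alpha\big)(\partial_xN-\partial_x\bar N)+\lambda\int z\,\partial_xz\le0 .
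\]
This proves the first implication, and the second is symmetric. For \eqref{eq:displace}, apply both to
\[
F_{S(0)}(x_0)-m+m\one_{[x_0,\infty)}\le F_{S(0)}\le F_{S(0)}(x_0)+m\one_{[x_0,\infty)}.\qedhere
\]
\end{proof}

\subsection{Evolution without drift}

To a pair of densities $U=(\rho,\mu)$ we associate its \emph{curve} $\{(F_\rho(x),F_\mu(x)):x\in\R\}$, which records the order of the particles. It is non-decreasing in both coordinates. For each $y$ between $0$ and the total mass, it has exactly one point whose coordinates sum to $y$. A pair is therefore determined by its curve and its total density.

Let $\E_\tau U$ be the pair that has the same curve as $U$ and whose total density is the PME solution issued from $\rho+\mu$, at time $\tau$. These maps form a semigroup.

\begin{lemma}\label{lem:E}
Let $U$ have total mass at most $m$.
\begin{enumerate}[label=(\roman*)]
\item A weak solution of \eqref{eq:frame} with datum $U$, on whose support $v=0$, equals $\E_tU$.
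\item $\|\E_\tau U-\E_\tau\tilde U\|\le3\|U-\tilde U\|$ for every pair of densities $\tilde U$.
\item $\E_\tau$ displaces each species by at most $r_m(\tau)$. It acts independently on parts of $U$ that are separated by gaps longer than $2r_m(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The total density is the PME solution by Lemma~\ref{lem:comparison}. With $N=F_S$ and $u=\rho/S$, we have $\rho=u\,\partial_xN$ and $\partial_t\rho=\partial_x(u\,\partial_tN)$. The derivatives of $N$ are in $L^2$, so for smooth $\varphi$ we may test with $\varphi(N)$:
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\,\varphi(N)=\int\varphi'(N)\big(\rho\,\partial_tN-u\,\partial_tN\,\partial_xN\big)=0 .
\]
The push-forward of $\rho$ by $N$ is thus constant in time, and it determines the curve.

(ii) Let $\eta=\|U-\tilde U\|$. Take points $P$ and $\tilde P$ of the two curves with the same sum of coordinates. The second curve has a point $P'$ within $\eta$ of $P$ in each coordinate. By monotonicity, both coordinates of $\tilde P-P'$ have the same sign, say non-negative. Then $\tilde P_i\ge P_i-\eta$ for $i=1,2$, and equality of the sums gives $|\tilde P_i-P_i|\le\eta$. By Lemma~\ref{lem:comparison}, the cumulative functions of the total densities differ by at most $2\eta$ at time $\tau$. Changing the sum by $2\eta$ along a monotone curve changes each coordinate by at most $2\eta$.

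(iii) The first claim follows from \eqref{eq:displace} and monotonicity of the curve. For the second, PME solutions with disjoint supports add, and their curves concatenate.
\end{proof}

\subsection{Fast translation}

Let $\Tr_h(\rho,\mu)=(\rho(\cdot-h),\mu)$. The point of the next estimate is that it does not involve the speed $\dot b$.

\begin{lemma}\label{lem:fast}
Let $\Lambda\ge2$ and $\delta\in(0,1)$. Let $U$ be a dissipative solution on $[-\delta,2\delta]$ with mass at most $\Lambda$, and with $S\le\Lambda$ for $t\le0$. Suppose that $U$ is supported in a fixed interval of length at most $e^\Lambda$, on which $|\partial_xv|\le1$ and $|v-\dot b(t)|\le1$ for some smooth function $b$. Then
\[
\big\|U(\delta)-\E_\delta\Tr_{b(\delta)-b(0)}U(0)\big\|\le C\Lambda^C\delta^c .
\]
\end{lemma}

\begin{proof}
Put $g=S^{\alpha/2}$. For $t<0$ we have $\int H\le\Lambda\log\Lambda$, and Jensen's inequality gives $\int H\ge-C\Lambda^2$ at all times. Integrating \eqref{eq:entropy} between a negative time and a time larger than $\delta$ yields $\int_0^\delta\|\partial_xg\|_{L^2}^2\le C\Lambda^2$.

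Next, $\|S\|_{L^\infty}^{(\alpha+1)/2}\le C\int\sqrt S\,|\partial_xg|\le C\sqrt\Lambda\,\|\partial_xg\|_{L^2}$. Hence
\[
\|\partial_xS^\alpha\|_{L^1}\le2\sqrt\Lambda\,\|S\|_{L^\infty}^{(\alpha-1)/2}\|\partial_xg\|_{L^2}\le C\Lambda\|\partial_xg\|_{L^2}^{1+\beta}.
\]
Since $\beta<1$, H\"older's inequality gives $\int_0^\delta\|\partial_xS^\alpha\|_{L^1}\le C\Lambda^C\delta^{(1-\beta)/2}$.

The time derivatives of $F_{\rho(t)}(x+b(t))$ and $F_{\mu(t)}(x)$ are bounded pointwise by $|\partial_xS^\alpha|+S$, evaluated at $x+b(t)$ and at $x$ respectively. So the cumulative functions of $U(\delta)$ and of $U'=\Tr_{b(\delta)-b(0)}U(0)$ are within $C\Lambda^C\delta^c$ in $L^1$. If $F$ is $\Lambda$-Lipschitz and $\tilde F$ is non-decreasing, then $\|F-\tilde F\|_{L^\infty}^2\le2\Lambda\|F-\tilde F\|_{L^1}$. This bounds $\|U(\delta)-U'\|$. Finally, $\|\E_\delta U'-U'\|\le\Lambda r_\Lambda(\delta)$ by Lemma~\ref{lem:E}(iii).
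\end{proof}

\section{An amplifier}\label{sec:amplifier}

This section concerns only the PME and the maps $\E_\tau$.

\begin{definition}[Programs]
An \emph{object} is a density of one of the two species, living on its own copy of $\R$. A \emph{program} acts on finitely many objects during a subinterval of $[1,2]$, divided into finitely many steps of positive duration. There are two kinds of steps.
\begin{itemize}
\item In an \emph{idle} step, every object follows the PME.
\item In a \emph{contact} of duration $\tau$, two objects of opposite species are placed on the same line with a prescribed offset, evolve together under $\E_\tau$, and are separated again. All other objects follow the PME.
\end{itemize}
Apart from the inputs, all objects are \emph{blanks}. A blank of mass $m$ equals $B_m(1+t)$ at each time $t$ until its first contact. The durations, the offsets and the masses of the blanks do not depend on the inputs.
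\end{definition}

Programs on consecutive intervals can be concatenated. Multiplying all masses by $\theta$ and all lengths by $\theta^\beta$ turns a program into a program. We often single out a point on the line of an object, its \emph{mark}, and use it as the origin. Marks do not depend on the inputs.

\subsection{Compressing and cutting}

In the next two lemmas the starting time $s\in[1,2)$ and the species are arbitrary.

\begin{lemma}[Plough]\label{lem:plough}
Let $m,\theta>0$. One contact with a further blank, of arbitrarily short duration, confines a blank of mass $m$ to an interval of length $\theta$.
\end{lemma}

\begin{proof}
Put $D=2r_m(3)$ and place the given blank in $[-D,0]$. Take a blank of the other species, the plough, with large mass $\bar m$ and right edge at $-D$. Let $\bar S$ be its undisturbed evolution, and let $\tau$ be the time that the edge of $\bar S$ needs to reach $0$. Then $\tau\to0$ as $\bar m\to\infty$. At the start of the contact the total density satisfies
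\[
F_{\bar S}+m\one_{[r_m(\tau),\infty)}\le F_S\le F_{\bar S}+m .
\]
We apply Lemma~\ref{lem:comparison} for a time $\tau$. The lower bound shows that there is then no mass to the right of $2r_m(\tau)$.

Choose $\ell$ so that $\bar S$ has mass $m$ in $[-\ell,0]$ at the end of the contact. The upper bound gives $F_S(-\ell)\le\bar m$. The first $\bar m$ units of mass belong to the plough, so the given blank ends in $[-\ell,2r_m(\tau)]$. Finally $\ell\le C\bar m^\beta(m/\bar m)^{1/(1+\gamma)}$, which tends to zero because $\beta=1/(1+2\gamma)$.
\end{proof}

The next operation cuts an object at its mark and sweeps the two halves to the points $\pm L$.

\begin{lemma}[Knife]\label{lem:knife}
Let $m,\Gamma>0$ and $0<\eta<L$. There is a program with two steps, two blanks and arbitrarily short duration with the following properties. If the input $\sigma$ has mass at most $m$ and support in $[-L,L]$, then it becomes a density $\sigma'$ supported in $[-L-\eta,L+\eta]$. If moreover $\sigma\le\Gamma$, then
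\[
|F_{\sigma'}(x)-F_\sigma(0)|\le\eta\qquad\text{for }|x|\le L-\eta .
\]
\end{lemma}

\begin{proof}
Put $\theta=\frac\eta2\min\{1,1/\Gamma\}$. The knife is a blank of the other species with mass $\bar m$. Define $\tau$ by $r_{\bar m}(\tau)=L$. We take $\bar m$ so large that $\tau$ is as small as required, that $2r_m(\tau)\le\eta/2$, and that $B_{\bar m}(\tau)$ has mass at least $m$ within distance $\eta/2$ of each edge.

In the first step, Lemma~\ref{lem:plough} confines the knife to an interval of length $\theta$. We make this step so short that $\sigma$ is displaced by at most $\theta$, and call the result $\sigma_1$. The second step is a contact of duration $\tau$ between $\sigma_1$ and the knife, placed in $[-\theta,\theta]$. At its start,
\[
\bar m\one_{[\theta,\infty)}\le F_{S(0)}\le m+\bar m\one_{[-\theta,\infty)} .
\]
By Lemma~\ref{lem:comparison}, for $|x|\le L-\eta$,
\[
F_{S(0)}(-\theta)\le m\le F_{S(\tau)}(x)\le\bar m\le F_{S(0)}(\theta).
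\]
The curve is unchanged, so $F_{\sigma_1}(-\theta)\le F_{\sigma'}(x)\le F_{\sigma_1}(\theta)$. If $\sigma\le\Gamma$, both bounds are within $2\Gamma\theta\le\eta$ of $F_\sigma(0)$.

For the support, use $F_{S(0)}\le m\one_{[x_1,\infty)}+\bar m\one_{[-\theta,\infty)}$ with $x_1=-L-\theta-r_m(\tau)$. The two corresponding Barenblatt solutions do not overlap up to time $\tau$. Hence no mass lies to the left of $x_1-r_m(\tau)\ge-L-\eta$. The right side is symmetric.
\end{proof}

\subsection{A gate with gain}

For $M_0>0$ let
\[
G(m)=F_{B_m(\tau)}\big(-r_{M_0}(\tau)\big).
\]
This is the mass of $B_m$ beyond the left edge of $B_{M_0}$, and it does not depend on $\tau$. It vanishes for $m\le M_0$ and is positive for $m>M_0$. Since $B_m$ is even and increases with $m$, the function $G$ is non-decreasing and $\frac12$-Lipschitz. The behaviour of $B_m$ at its edge gives $G(M_0+5)\le CM_0^{-\gamma}$ for large $M_0$.

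We fix $M_0$ so that $G(M_0+5)\le1$, and set
\[
M=M_0+4,\quad \omega=\tfrac12G(M_0+1)\in(0,\tfrac12],\quad J=\lceil3/\omega\rceil,\quad d=r_{2M}(3),\quad R=(10\cdot3^J+2)d .
\]
These constants depend only on $\alpha$. Define the Lipschitz function
\[
\Psi(a,p)=a+\big(G(M-a+p)-p\big)_+,\qquad a,p\in[0,M].
\]
Here $a$ will be the mass already drained from a reservoir of mass $M$, and $p$ the mass of the plug. Consider the non-decreasing sequence $a_0=0$, $a_{i+1}=\Psi(a_i,p)$. Then
\begin{equation}\label{eq:dichotomy}
p\ge1\ \Longrightarrow\ a_J=0,\qquad\qquad p\le\omega\ \Longrightarrow\ a_J\ge3 .
\end{equation}
Indeed, if $p\ge1$ then $G(M+p)\le1+\frac12(p-1)\le p$. If $p\le\omega$ and $a_i\le3$, then $a_{i+1}-a_i\ge G(M_0+1)-\omega=\omega$.

\begin{lemma}[Scoop]\label{lem:scoop}
Let $\Gamma,\eta,\tau>0$, $L,L'\ge10d$ and $1\le s<2-2\tau$. There is a program starting at time $s$, with five steps, four blanks and duration at most $2\tau$, which acts as follows on two inputs $\sigma,\pi$ of opposite species.

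Assume that $\sigma$ has mass $M$ and support in $[-L,L]$, that $\pi$ has mass at most $M$ and support in $[-L',L']$, and that $\sigma,\pi\le\Gamma$. Put $a=F_\sigma(0)$ and $p=F_\pi(0)$. Then, relative to new marks, the resulting densities $\sigma',\pi'$ are supported in $[-3L,3L]$ and $[-3L',3L']$, and
\[
|F_{\sigma'}(0)-\Psi(a,p)|\le\eta,\qquad|F_{\pi'}(0)-p|\le\eta .
\]
They are bounded by a constant depending only on $\alpha$ and $\tau$. The bound on the support of $\sigma'$ uses only the support of $\sigma$ and the two masses.
\end{lemma}

\begin{proof}
Let $\theta$ be small. The constants in $O(\theta)$ may depend on $\Gamma$ and $\tau$. Apply the knife to $\sigma$ with radius $L$, and then to $\pi$ with radius $L''=L'+\theta$, both with accuracy $\theta$. We make each operation so short that the other input is displaced by at most $\theta$.

Now place the two objects on one line, with the point $L$ of $\sigma$ at $0$ and the point $-L''$ of $\pi$ at $-4\theta$. Up to masses $O(\theta)$, we find from left to right:
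\begin{itemize}
\item a mass $a$ of $\sigma$ within $2\theta$ of $-2L$;
\item a mass $p$ of $\pi$ in $[-5\theta,-3\theta]$;
\item a mass $M-a$ of $\sigma$ in $[-2\theta,2\theta]$;
\item the remaining mass $p'$ of $\pi$ within $5\theta$ of $2L''$.
\end{itemize}
This has two consequences. First, if $\bar F$ is the cumulative function of $a\delta_{-2L}+(M-a+p)\delta_0+p'\delta_{2L''}$, then
\begin{equation}\label{eq:three}
\bar F(x-5\theta)-O(\theta)\le F_S(x)\le\bar F(x+5\theta)+O(\theta).
\end{equation}
Second, evaluating at $x=-L$, $-\frac52\theta$ and $L'$ shows that the curve $(F_\sigma,F_\pi)$ passes within $O(\theta)$ of $(a,0)$, $(a,p)$ and $(M,p)$. By monotonicity, for $0\le y\le M-a+p$, its point with sum $a+y$ is
\begin{equation}\label{eq:stair}
\big(a+(y-p)_+,\ \min\{y,p\}\big)+O(\theta).
\end{equation}

The fifth step is a contact of duration $\tau$ in this position. The three Barenblatt solutions issued from $\bar F$ have radius at most $d$ and do not meet. By \eqref{eq:three} and Lemma~\ref{lem:comparison}, at the end of the contact
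\[
F_S\big(-r_{M_0}(\tau)\big)=a+G(M-a+p)+O(\theta),\qquad F_S(L')=M+p+O(\theta).
\]
Take $-r_{M_0}(\tau)$ as the new mark of $\sigma$, and $L'$ as the new mark of $\pi$. For small $\theta$, \eqref{eq:stair} gives the two estimates.

The contact displaces each object by at most $d$. So $\sigma'$ lies within $2L+2\theta+2d\le3L$ of its mark, and $\pi'$ within $L'+5\theta+d\le3L'$ of its mark. The upper bound is \eqref{eq:smoothing}.
\end{proof}

\begin{definition}[Signals]
A \emph{signal} is an object $\pi$ with mass at most $M$ and support in $[-R,R]$ relative to its mark. It has \emph{value $0$} if $F_\pi(d)\le\omega$, and \emph{value $1$} if $F_\pi(-d)\ge1$. It is \emph{clear} if its mass is at most $M/2$ and either $F_\pi(d)\le\omega/2$ or $F_\pi(-d)\ge5/4$.
\end{definition}

\begin{lemma}[NOT gate]\label{lem:gate}
Let $1\le s<s'\le2$ and $N_0=5J+4$. There is a program on $[s,s']$ with one input, $N_0$ steps and at most $N_0$ blanks, whose first and last steps are idle. One of its blanks, the output $\sigma$, has mass $M$ and the species opposite to the input. At time $s'$, relative to a mark:
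\begin{enumerate}[label=(\alph*)]
\item $\sigma$ is supported in $[-R,R]$, provided only that the input has mass at most $M$;
\item $F_\sigma(-2d)\ge5/2$ if the input is a signal of value $0$, and $F_\sigma(2d)\le\omega$ if it is a signal of value $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=(s'-s)/4J$ and begin with an idle step of duration $\tau$. A signal $\pi$ is then bounded by \eqref{eq:smoothing} and supported in $[-R-d,R+d]$. It has been displaced by at most $d$, so $p=F_\pi(0)$ satisfies $p\le\omega$ or $p\ge1$, according to its value.

Put the mark of $\sigma$ at distance $d$ to the left of its centre. Then $F_\sigma(0)=0$ and $\sigma$ is supported in $[-10d,10d]$. Apply Lemma~\ref{lem:scoop} $J$ times. As $\Psi$ is Lipschitz, for small enough $\eta$ the final value of $F_\sigma(0)$ is within $\omega/2$ of $a_J$.

Finally apply the knife to $\sigma$, with radius $10\cdot3^Jd$ and accuracy $\min\{\omega/2,d\}$, and stay idle until time $s'$. Then $\sigma$ is supported in $[-R,R]$, and $|F_\sigma-a_J|\le\omega$ on $[-2d,2d]$. Now (b) follows from \eqref{eq:dichotomy}. The support bounds for $\sigma$ used only the mass of the input, which gives (a).
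\end{proof}

\begin{proposition}[Amplifier]\label{prop:amplifier}
Let $j\ge3$ be odd. For either input species there is a program on $[1,2]$, with at most $N_0j$ steps and $N_0j$ blanks, whose first and last steps are idle. Its output is a blank of the opposite species. Measure the output at time $2$ from its mark, in the mass unit $2^j$ and the length unit $2^{j\beta+1/(\alpha+1)}$. Then:
\begin{enumerate}[label=(\alph*)]
\item the output has mass $M/2$ and support in $[-R,R]$, whatever the input is and however it is modified during the run;
\item if the input is a signal of value $e\in\{0,1\}$, the output is a clear signal of value $1-e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide $[1,2]$ into $j$ equal intervals, numbered $i=0,\dots,j-1$. On the $i$-th one run the gate of Lemma~\ref{lem:gate}, with masses multiplied by $2^i$ and lengths by $2^{i\beta}$. The output of each gate is the input of the next.

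Passing to the units of the next gate divides masses by $2$ and lengths by $2^\beta\in[1,2]$. After the last gate, lengths are divided by $2^{\beta+1/(\alpha+1)}\in[1,2]$ instead. In either case, Lemma~\ref{lem:gate} says that the output is a clear signal of the opposite value. Since $j$ is odd, (b) follows. The input of the last gate is a blank of mass $M/2$ in the units of that gate, so Lemma~\ref{lem:gate}(a) gives (a).
\end{proof}

\section{Non-uniqueness of vanishing-viscosity solutions}\label{sec:cascade}

\subsection{The potentials and the initial datum}

\underline{Scales.} Let $\Gamma_j\ge3^{N_0j}$ be an increasing sequence that bounds, for the two amplifiers with $j$ gates, the masses of the blanks, the offsets, the position of the output mark and the reciprocals of the durations of the steps. Offsets and positions are measured from the centres of the blanks and the mark of the input.

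For $n\ge\Gamma_3$ let $j_n$ be the largest odd $j$ with $\Gamma_j\le n$, so that $j_n\to\infty$. Define $m_n=2^{-j_n}m_{n-1}$, starting from the value $1$, and
\[
t_n=2^{-n},\quad w_n=m_n^\beta t_n^{\frac1{\alpha+1}},\quad N_n=N_0j_n,\quad L_n=2^nw_n,\quad z_n=4(N_n+1)^3L_n .
\]
We have $w_{n+1}/w_n\le2^{-\beta j_{n+1}}$, while $N_{n+1}$ is only linear in $j_{n+1}$. Therefore
\begin{equation}\label{eq:scales}
A^nz_n\to0\ \text{ for every }A>0,\qquad z_{n+1}\le L_n/100\ \text{ for large }n .
\end{equation}
We use only $n\ge n_0$, where $n_0$ is large and $3t_{n_0}\le T$.

\emph{Generation $n$} is the amplifier with $j_n$ gates, run during $[t_n,2t_n]$ in the units $m_n,t_n,w_n$ of mass, time and length. Its input species is $\rho$ for even $n$ and $\mu$ for odd $n$. The units in which Proposition~\ref{prop:amplifier} measures its output are those of generation $n-1$.

Let a quantity be expressed in the units of generation $n$. We call it \emph{moderate} if it is at most $Cn^C$, and \emph{negligible} if it is at most $C2^{-cn}$, with constants independent of $n_0$ and of the solution. The total mass of all blanks of generations $n,n+1,\dots$ is moderate. The spacing $L_n$ equals $2^n$ in these units, so it eventually exceeds any moderate quantity.

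\medskip
\underline{The datum.} Give the $\rho$-blanks of generation $n$ the \emph{homes} $-iL_n$, and the $\mu$-blanks the homes $l(N_n+1)L_n$, with distinct indices $1\le i\le N_n$ and $1\le l\le N_n$. The input has index $0$ and home $0$. Its mark $x_n$ is the position of the output mark of generation $n+1$, so that $|x_n|\le z_{n+1}/2$.

Let $U_0=(\rho_0,\mu_0)$ be the sum, over all $n\ge n_0$, of the blanks of generation $n$ at time zero, centred at their homes. A blank of mass $m$ contributes the profile $B_{mm_n}(t_n)$. Let $U_0^k$ be the same sum over $n_0\le n\le k$.

The profiles have disjoint supports. Up to moderate factors, their heights are at most $(w_n^2/t_n)^\gamma$ and their pressure gradients at most $w_n/t_n$. By \eqref{eq:scales}, $U_0$ has the properties stated in Theorem~\ref{thm:main}, and $U_0^k\to U_0$ uniformly.

\medskip
\underline{The drift.} To each step of generation $n$ we assign a shift of $\rho$ relative to $\mu$. It is $0$ for an idle step. For a contact between the $\rho$-object $i$ and the $\mu$-object $l$, it is the shift that produces the prescribed offset, namely
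\[
\big(i+l(N_n+1)\big)L_n+h,\qquad|h|\le nw_n+|x_n|\le L_n/50 .
\]
All shifts lie in $[0,(N_n+1)^2L_n]$. For indices between $0$ and $N_n$, the number $i+l(N_n+1)$ determines $(i,l)$. Hence:
\begin{enumerate}[label=(S)]
\item\label{S} After the shift, the homes of a $\rho$-object and a $\mu$-object are at least $\frac9{10}L_n$ apart, except for the pair in contact, or for the pair of indices $(0,0)$ in an idle step.
\end{enumerate}

The \emph{window} of a step, other than the first, is its initial part of duration $2^{-n}t_n$. Let $b(t)$ pass from the previous shift to the new one during the middle third of each window, along a fixed smooth monotone profile, and be constant in between. Set $b=0$ outside $(0,2t_{n_0})$, and $\kappa=\dot b$. Then $b(t_n)=0$ for all $n$, and
\begin{equation}\label{eq:kappa}
\sup_{[t_n,2t_n]}|\kappa^{(q)}|\le C_q\,z_n4^{n(q+1)},\qquad\int_{t_n}^{2t_n}|\kappa|\le\frac{z_n}4 .
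\end{equation}
By \eqref{eq:scales}, $\kappa\in C_c^\infty(\R)$, and $\|\kappa\|_{C^q}\to0$ as $n_0\to\infty$. This defines $V$ and $W$.

The same bounds give two properties of $v(t,x)=\kappa(t+x)$ on $|x|\le z_n$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For $0\le t\le2t_n$, both $\partial_xv$ and $v-\dot b(t)$ are negligible in the units of generation $n$. Indeed, $\sup_{(-\infty,4t_n]}|\kappa'|$ decays faster than any exponential in $n$, while $z_n/w_n\le C^n$.
\item\label{D2} For $t\in[t_n,2t_n]$ outside the windows, $v=0$. Indeed, $z_n$ is less than a third of the windows of generations $n-1$, $n$ and $n+1$.
\end{enumerate}

\subsection{Localisation}

In this subsection and the next, $k\ge n_0$ and $U$ is any dissipative solution with datum $U_0^k$.

\begin{lemma}\label{lem:local}
Let $n_0\le n\le k$.
\begin{enumerate}[label=(\roman*)]
\item Up to time $t_n$, each blank of generation $n$ stays within $L_n/10$ of its home and is a solution by itself. At time $t_n$ its distance from the exact Barenblatt profile is negligible.
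\item Up to time $2t_n$, the mass of generations $n,\dots,k$ stays in $[-z_n/2,z_n/2]$, and no other mass enters $[-z_n,z_n]$. The restriction $U_{[n]}$ of $U$ to $[-z_n,z_n]$ is a dissipative solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the intervals $[0,t_k]$ and $[t_n,2t_n]$, $n=k,k-1,\dots,n_0$, in turn. On the first, each blank forms a cluster. On $[t_n,2t_n]$ the clusters are the blanks of generations less than $n$ and the union of all the others. To a blank of generation $n'$ we assign the interval of radius $L_{n'}/10$ around its home, and to the union we assign $[-z_n,z_n]$. By \eqref{eq:scales} these closed intervals are disjoint.

As long as every cluster lies in its interval, each is a dissipative solution, and \eqref{eq:displace} applies to it with its own mass. We bound the drift by \ref{D1} and \eqref{eq:kappa}.
\begin{itemize}
\item Up to time $t_{n'}$, a blank of generation $n'$ is displaced by at most $z_{n'+1}/2$ plus a moderate multiple of $w_{n'}$. It therefore stays within $L_{n'}/20$ of its home.
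\item At time $t_n$ the union lies within $(N_n+1)^2L_n\le z_n/8$ of the origin. During $[t_n,2t_n]$ it is displaced by at most $z_n/4$ plus a moderate multiple of $w_n$. It therefore stays in $[-z_n/2,z_n/2]$.
\end{itemize}
So the clusters keep a positive distance from the ends of their intervals. By \eqref{eq:displace}, applied to the whole solution, the inclusions persist for some further time. Hence they cannot fail at a first time.

An isolated $\mu$-blank solves the PME. An isolated $\rho$-blank, seen in the frame moving with $b(t)$, solves the PME with a drift that is negligible by \ref{D1}. Since $b(0)=b(t_n)=0$ and the Barenblatt profile has moderate height, Lemma~\ref{lem:comparison} gives the last claim in (i).
\end{proof}

\subsection{Propagation of the signal}

We now work in the units of generation $n$. Let $\Pn$ be the composition, over the steps of that generation, of the maps $\E_\tau\Tr_h$, where $\tau$ is the duration of the step and $h$ is the change of shift. By Lemma~\ref{lem:E}(ii),
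\begin{equation}\label{eq:lip}
\|\Pn U'-\Pn U''\|\le3^{N_n}\|U'-U''\|\le n\|U'-U''\| .
\end{equation}

\begin{lemma}\label{lem:follow}
The distance $\|U_{[n]}(2t_n)-\Pn U_{[n]}(t_n)\|$ is negligible.
\end{lemma}

\begin{proof}
Outside the windows, $U_{[n]}$ evolves by $\E$, by \ref{D2} and Lemma~\ref{lem:E}(i). Each step lasts at least $1/n$, and each window lasts $\delta=2^{-n}$. By \eqref{eq:smoothing}, the density is moderate during the time $\delta$ preceding a window. The mass and the logarithm of $z_n/w_n$ are moderate too. By \ref{D1}, Lemma~\ref{lem:fast} applies to each window with a moderate $\Lambda$. So each step reproduces $\E_\tau\Tr_h$ up to a negligible error. There are at most $n$ steps, and the later steps multiply each error by at most $n$.
\end{proof}

Put $D_n=L_{n+1}/4$. Since $w_n/w_{n+1}\le2(n+1)$, this length also exceeds any moderate quantity. We say that $U$ \emph{carries the value $e$ at level $n$} if, at time $t_n$ and in the units of generation $n$:
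\begin{itemize}
\item the restriction $\pi$ of the input species to $[x_n-R,x_n+R]$ is a signal of value $e$ with mark $x_n$;
\item all other mass in $[x_n-D_n,x_n+D_n]$, of either species, totals at most $n^{-2}$. We call it the \emph{stray mass}.
\end{itemize}

\begin{proposition}\label{prop:propagate}
If $n_0<n\le k$ and $U$ carries the value $e$ at level $n$, then it carries the value $1-e$ at level $n-1$.
\end{proposition}

\begin{proof}
The state $U_{[n]}(t_n)$ consists of the blanks of generation $n$ and of the mass in $[-z_{n+1},z_{n+1}]$. We regard the two species of the latter as the objects of index $0$. Let $U'$ be this state with each blank replaced by its exact Barenblatt profile. Let $U''$ be $U'$ with the stray mass removed. By Lemmas~\ref{lem:local} and \ref{lem:follow} and by \eqref{eq:lip},
\begin{equation}\label{eq:two}
\|U_{[n]}(2t_n)-\Pn U'\|\le\eta_n,\qquad\|\Pn U'-\Pn U''\|\le\frac1n,
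\end{equation}
where $\eta_n$ is negligible.

Apart from the shifts, $\Pn$ displaces each species by a moderate amount, by Lemma~\ref{lem:E}(iii). Starting from $U'$ or $U''$, every object thus stays within $L_n/50$ of its shifted home. By \ref{S} and Lemma~\ref{lem:E}(iii), the only interactions are the prescribed contacts, and those between the two objects of index $0$ during idle steps.

\medskip
\underline{Part i. The stray mass.} Starting from $U'$, the blanks perform the amplifier, with an input that may be modified during idle steps. By Proposition~\ref{prop:amplifier}(a), the output ends within distance $Rw_{n-1}$ of $x_{n-1}$. The final shift is zero, so no other object meets $[x_{n-1}-D_{n-1},x_{n-1}+D_{n-1}]$. Hence $\Pn U'$ has no stray mass at level $n-1$.

By the first bound in \eqref{eq:two}, the stray mass of $U$ at level $n-1$ is at most $6\eta_n\le(n-1)^{-2}$. This bound does not involve the stray mass at level $n$, so these errors do not accumulate.

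\medskip
\underline{Part ii. The value.} In $U''$, the objects of index $0$ consist of $\pi$ and of mass at distance at least $D_n$ from $x_n$. A blank in contact with the input lies within a moderate distance of $\pi$. Since $D_n$ exceeds any moderate quantity, the distant mass never meets $\pi$ or a blank. So $\pi$ and the blanks perform the amplifier exactly. By Proposition~\ref{prop:amplifier}(b), the output is a clear signal of value $1-e$ in the units of generation $n-1$.

Restrict the output species of $U(t_{n-1})$ to $[x_{n-1}-Rw_{n-1},x_{n-1}+Rw_{n-1}]$. By \eqref{eq:two}, the cumulative function of this restriction differs from that of the clear signal by at most $2(\eta_n+1/n)$, and by less in the larger mass unit $m_{n-1}$. For large $n$, the restriction is therefore a signal of value $1-e$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
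Let $U^k$ be any dissipative solution with datum $U_0^k$. By Lemma~\ref{lem:local}, it has no mass in $[-z_{k+1},z_{k+1}]$ at time $t_k$. So it carries the value $0$ at level $k$. By Proposition~\ref{prop:propagate}, it carries the value $k-n$ modulo $2$ at each level $n_0\le n\le k$.

Let $\mathcal M_n(U)$ be the mass of the input species of generation $n$ in $[x_n-Rw_n,x_n]$ at time $t_n$. We have shown that
\begin{equation}\label{eq:parity}
\mathcal M_n(U^k)\le\frac{m_n}2\ \text{ if }k-n\text{ is even},\qquad\mathcal M_n(U^k)\ge m_n\ \text{ if }k-n\text{ is odd}.
\end{equation}

For each $k$, approximate $U_0^k$ by smooth, positive, exponentially decaying data and let the viscosity tend to zero. Proposition~\ref{prop:compact} provides a dissipative solution $U^k$ with datum $U_0^k$, and a viscous solution $\tilde U_k$ with viscosity at most $1/k$, such that $\sup_t\|\tilde U_k(t)-U^k(t)\|\le1/k$. We may also require that $\tilde U_k(0)$ is within $1/k$ of $U_0^k$ in the norms of Definition~\ref{def:vv}(i). Then $\tilde U_k(0)\to U_0$ in those norms.

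Apply Proposition~\ref{prop:compact} to $(\tilde U_k)$, once along even $k$ and once along odd $k$. This gives two vanishing-viscosity solutions $U^{\rm even}$ and $U^{\rm odd}$ with datum $U_0$. The inequalities \eqref{eq:parity} pass to the limit, so
\[
|\mathcal M_n(U^{\rm even})-\mathcal M_n(U^{\rm odd})|\ge\frac{m_n}2\qquad\text{for every }n\ge n_0 .
\]
The two solutions therefore differ at every time $t_n$ with $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from the theorem. For (b), take the data $U_0^k$ above. Every vanishing-viscosity solution is dissipative, so \eqref{eq:parity} holds for any choice of the $U^k$.
\end{proof}

\begin{appendices}
\section{Compactness of the viscous approximation}\label{app:compact}

We prove Proposition~\ref{prop:compact}. For a fixed datum, convergence to a weak solution is \cite[Theorem 1.3]{Sk}. We need varying data and the local inequality \eqref{eq:entropy}, so we give the argument, with the same three conservation laws as in \cite{Sk}. We work in the moving frame and drop the index $k$ where possible.

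\medskip
\underline{Estimates.} The standard moment, entropy and $L^q$ estimates \cite[Proposition 3.1]{Sk} bound
\[
\sup_t\Big(\|S\|_{L^\infty}+\int(1+|x|)S\Big)+\iint|\partial_xS^{\alpha/2}|^2+\eps\iint\Big(\frac{|\partial_x\rho|^2}\rho+\frac{|\partial_x\mu|^2}\mu\Big).
\]
The data enter these estimates only through their norms in $L^\infty$ and $L^1((1+|x|)\diff x)$, so the bound is uniform in $k$.

Put $u=\rho/S$, and let $\Phi=v\rho-\partial_xS^\alpha$ be the inviscid flux of $S$. Define
\[
\chi(u)=u(1-u),\qquad h(u)=u\log u+(1-u)\log(1-u),\qquad\psi(u)=\chi(u)h'(u)-u,
\]
so that $\psi'=h'\chi'$. The inviscid flux of $\rho$ is $u\Phi+vS\chi(u)$. Set
\[
H=\rho\log\rho+\mu\log\mu=S(\log S+h(u)),\qquad Q=(\log S+1+h(u))\Phi+vS\psi(u).
\]
A direct computation gives
\begin{equation}\label{eq:identity}
\partial_tH+\partial_xQ+\frac4\alpha|\partial_xS^{\alpha/2}|^2+\eps\Big(\frac{|\partial_x\rho|^2}\rho+\frac{|\partial_x\mu|^2}\mu\Big)=\eps\,\partial_{xx}H-\rho\,\partial_xv .
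\end{equation}
The estimates show that $\eps\partial_x\rho$, $\eps\partial_x\mu$ and $\eps\partial_xH$ tend to zero in $L^2$. Moreover,
\begin{equation}\label{eq:vacuum}
|\Phi|+|Q|\le C'S^{1/4}\big(1+|\partial_xS^{\alpha/2}|\big)
\end{equation}
with $C'$ independent of $k$.

\medskip
\underline{Convergence.} The functions $F_\rho$ and $F_\mu$ are uniformly Lipschitz in $x$, with time derivatives bounded in $L^2$. They are therefore equicontinuous. By the moment bound, a subsequence converges uniformly on $[0,T]\times\R$. This gives the stated convergence, and weak convergence in $L^1$ at every time. For a test function $\varphi$,
\[
\iint\varphi\,(S_k-S_l)(S_k^{\alpha/2}-S_l^{\alpha/2})=-\iint(F_{S_k}-F_{S_l})\,\partial_x\big(\varphi\,(S_k^{\alpha/2}-S_l^{\alpha/2})\big)\longrightarrow0 .
\]
So $S_k$ converges almost everywhere along a further subsequence.

From now on $S$ denotes the limit, and bars denote weak limits. By \eqref{eq:vacuum}, the limiting fluxes vanish on $\{S=0\}$. Passing to the limit in \eqref{eq:identity} gives \eqref{eq:entropy} with $\overline H$ and $\overline Q$, since $-\log2\le h\le0$.

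\medskip
\underline{Identification of the flux.} Let $(X_k,Y_k)$ be either $\rho_k$ with its inviscid flux, or $(H_k,Q_k)$. In both cases $\partial_tX_k+\partial_xY_k$ is the sum of a sequence bounded in $L^1$ and the derivative of a sequence tending to zero in $L^2$. Let $\Theta_k$ be $F_{S_k}$ or $F_{\rho_k}$. It converges uniformly to some $\Theta$ and is bounded in $H^1_{\rm loc}$. Testing with $\varphi(\Theta_k-\Theta)$ gives
\[
X_k\,\partial_t\Theta_k+Y_k\,\partial_x\Theta_k\rightharpoonup\overline X\,\partial_t\Theta+\overline Y\,\partial_x\Theta .
\]
On $\{S>0\}$, the choice $\Theta_k=F_{S_k}$ yields, for the two pairs,
\[
\overline{u\Phi}=\bar u\,\overline\Phi,\qquad\overline{h\Phi}=\bar h\,\overline\Phi .
\]
The choice $\Theta_k=F_{\rho_k}$ with the pair $(H_k,Q_k)$ then yields
\[
vS^2\big(\overline{u\psi}-\bar u\,\bar\psi-\overline{h\chi}+\bar h\,\bar\chi\big)=0 .
\]
The bracket is half the integral of
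\[
(u-u')\big(\psi(u)-\psi(u')\big)-\big(h(u)-h(u')\big)\big(\chi(u)-\chi(u')\big)
\]
against two independent copies of the Young measure of $u_k$. Here $\psi'=h'\chi'$, with $h'$ strictly increasing and $\chi'$ strictly decreasing. By Chebyshev's integral inequality, the integrand is negative whenever $u\ne u'$. So the Young measure is a Dirac mass wherever $vS\ne0$.

It follows that the flux of $\rho_k$ converges weakly to $\bar u\,\overline\Phi+vS\chi(\bar u)=v\rho-\frac\rho S\partial_xS^\alpha$. Subtracting this from $\overline\Phi$ identifies the flux of $\mu$. Hence the limit is a weak solution. \qed
\end{appendices}

\end{document}
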